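\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[The two-phase Stefan problem with Caputo flux]{The two-phase Stefan problem with Caputo flux in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study melting and freezing in a bounded convex domain of $\R^n$, when the heat flux is an average of directional Caputo derivatives taken along chords of each phase. In one dimension and with one phase this is Voller's space-fractional Stefan problem. We prove that the two-phase Dirichlet problem has a unique global weak solution for every bounded initial enthalpy, and that solutions contract in $L^1$. No mushy region is created, the temperature is continuous, and the classical Stefan problem is recovered as the fractional order tends to one.
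\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the free boundary problem governed by
\begin{equation}\label{e:main}
e_t+\dv q=0,\qquad u=\beta(e):=(e-1)^+-e^-\qquad\text{in }Q_T=\Omega\times(0,T),
\end{equation}
with $u=g$ on $\partial\Omega\times(0,T)$ and $e(\cdot,0)=e_0$. Here $\Omega\subset\R^n$ is bounded, open and convex, $e$ is the enthalpy, $u$ is the temperature and $\chi=e-u\in[0,1]$ is the liquid fraction. The material is \emph{liquid} where $e\ge1$, \emph{solid} where $e\le0$, and \emph{mushy} elsewhere. The flux is of Caputo type, of order $\alpha\in(0,1)$:
\begin{equation}\label{e:flux}
q=-\int_{\mathbb S^{n-1}}\theta\,D^\alpha_\theta u\,M(d\theta),\qquad
D^\alpha_\theta u(x,t)=\frac1{\Gamma(1-\alpha)}\int_0^{\ell}\frac{\theta\cdot\nabla u(x-r\theta,t)}{r^\alpha}\,dr .
\end{equation}
The weight $M$ is a finite nonnegative measure whose support spans $\R^n$. The number $\ell=\ell(x,t,\theta)$ is the length of the longest segment $(x-\ell\theta,x)\subset\Omega$ that lies, up to a null subset, in the same phase as $x$. At mushy points $\ell=0$. Thus the memory of the flux begins at the wall or at the interface, whichever is nearer.

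For $\Omega=(0,l)$, $M=\delta_1$ and a liquid region $(0,X(t))$ next to a solid at zero temperature, \eqref{e:main} reads
$$
u_t=(D^\alpha_xu)_x\quad\text{for }0<x<X(t),\qquad u(X(t),t)=0,\qquad \dot X=-D^\alpha_xu(X(t)-,t).
$$
This is the sharp interface model that Voller proposed for infiltration and for anomalous melting, see \cite{V1}, \cite{V2}. Namba and Rybka \cite{NR} built a theory of its linear part on a fixed interval. They named the free boundary problem as their real goal, and stressed the divergence form with higher dimensions in view. In \eqref{e:flux}, point masses at the coordinate vectors give the coordinatewise Caputo flux. A uniform $M$ gives the fractional Laplacian of order $1+\alpha$ in every convex liquid region away from the wall. Averages of directional fractional derivatives go back to \cite{MMW}; the restriction to chords of one phase is our formulation of the sharp interface model when $n\ge2$.

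To our knowledge, all existence and uniqueness results for the Stefan problem with Caputo flux concern one phase and one dimension. Classical solutions were constructed by Ryszewska \cite{Ry} and by Roscani, Ryszewska and Venturato \cite{RRV1}, \cite{RRV2}, and self-similar ones in \cite{RTV}. The recent survey \cite{survey} keeps to $n=1$, on the ground that the Caputo derivative does not extend easily beyond it. Related sharp interface problems have been solved for integrable kernels in one-dimensional or radial geometry \cite{CQW}, and for the fractional Laplacian on the line \cite{CDN}, again with one phase. These works follow the position of a front, which cannot be done once the phases change topology. In any dimension there is a theory of the equation $e_t+(-\Delta)^s\beta(e)=0$, see \cite{AC}, \cite{dTEV1}, \cite{dTEV2}. That is a different model: heat jumps over the interface, and mushy regions can form.

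We prove that \eqref{e:main}--\eqref{e:flux} is globally well posed, with two phases and in every dimension. The initial enthalpy is any bounded measurable function. The boundary temperature is Lipschitz, and the parts of the wall where it is positive and negative are assumed not to touch; this allows every $g\ge0$. Existence is Theorem \ref{t:exist}. Uniqueness follows from the $L^1$ contraction and comparison principle of Theorem \ref{t:comp}. The classical Stefan problem is obtained as $\alpha\to1$ in Theorem \ref{t:stab}. The interface stays sharp for all time by Theorem \ref{t:sharp}, and the temperature is continuous by Theorem \ref{t:cont}. We make no claim about smoothness of the interface. Nor do we use viscosity solutions, so the question in \cite{survey} of whether that method also applies is left open.

The difficulty is that $q$ is a discontinuous function of $e$: an arbitrarily thin layer of ice changes the flux behind it by an amount of order one. We view heat as carried by straight flights, which stop when they leave their phase. Jumps interrupted at a fixed boundary appear in \cite{Ko} and \cite{BJKKP}. We then allow flights to be absorbed partially, which gives a class of relaxed solutions suited to weak limits. Every relaxed solution satisfies a Kato inequality with an explicit dissipation term. When a solution is compared with itself, the dissipation must vanish. This rules out absorption inside a phase and so recovers the flux \eqref{e:flux}. The proof uses the doubling of variables of Kruzhkov \cite{Kr}, in the spirit of \cite{Ca}, and Alibaud's splitting into short and long jumps \cite{Al}.

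\section{Preliminaries on fractional derivatives}

We put $s=(1+\alpha)/2$ and $V=\{v\in H^s(\R^n): v=0\text{ a.e. outside }\Omega\}$. Dilation and mollification show that $C_c^\infty(\Omega)$ is dense in $V$, and that nonnegative functions have nonnegative approximations. The boundary datum is the restriction of a bounded Lipschitz function $g$ on $\R^n\times[0,T]$. All sets and functions are taken to be Borel. Let
$$
\nu(dr)=\frac{\alpha(1+\alpha)}{\Gamma(1-\alpha)}\frac{dr}{r^{2+\alpha}},\qquad N(r)=\nu(r,\infty),\qquad c_\rho=\int_\rho^\infty r\,\nu(dr).
$$
Note that $N(r)\,dr=r\,\nu(dr)/(1+\alpha)$.

A \emph{flight} is a quadruple $(y,t,\theta,r)\in\R^n\times(0,T)\times\mathbb S^{n-1}\times(0,\infty)$. It starts at $(y,t)$ and ends at $(y+r\theta,t)$. We use the measure $d\Pi=dy\,dt\,M(d\theta)\,\nu(dr)$ and its restriction $\Pi_h$ to $r>h$. The flights that are longer than $\delta$ and meet $\Omega$ have measure at most $C\int_\delta^\infty(1+r)\nu(dr)$. Along a flight we write $\psi[\sigma]=\psi(y+\sigma\theta,t)$, and $\psi'[\sigma]$ for the derivative in $\sigma$.

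A function $u$ on $Q_T$ with given boundary values has an extension $\bar u$, which depends on $\theta$. On a line parallel to $\theta$ that meets $\Omega$, we continue $u$ to each outer half-line by its boundary value at the end of that half-line. On other lines $\bar u=0$. For a temperature we have $\bar u=\bar g+v$, where $v=u-g$ is extended by zero. Since $\int|\bar g[r]-\bar g[0]|^2dy\le C(r\wedge r^2)$,
\begin{equation}\label{e:gbar}
\int|\bar g[r]-\bar g[0]|^2\,d\Pi\le C .
\end{equation}

A \emph{profile} is a bounded function $f(\sigma)=f(y,t,\theta;\sigma)$ that is right-continuous and of bounded variation in $\sigma\in\R$, and constant for $\sigma<0$. This constant is denoted by $f_0$. One should think of $f(\sigma)$ as the heat that survives to distance $\sigma$. For a test function $\psi$ we set
\begin{align}
\cL[f_0](\psi)&=\int f_0\,\big(\psi[r]-\psi[0]-r\psi'[0]\big)\,d\Pi,\label{e:L}\\
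\cA[f](\psi)&=\cL[f_0](\psi)+\int\!\!\int_0^r(f(\sigma)-f_0)\,\psi'[\sigma]\,d\sigma\,d\Pi.\label{e:A}
\end{align}
For $0<h\le1$, let $\cL_h$ be given by \eqref{e:L} with $\nu$ replaced by $\one_{r>h}\,\nu+(c_h/h)\delta_{-h}$. This measure is finite and has mean zero, so the term with $\psi'[0]$ drops out. Let $\cA_h$ be given by \eqref{e:A} with $\cL_h$ and $\Pi_h$. The index $h=0$ refers to $\cL$, $\cA$ and $\Pi$.

If $f_0=v(y,t)$ does not depend on $\theta$, then $\cL[v]=Lv$, where $L$ has the symbol $\int(i\theta\cdot k)^{1+\alpha}M(d\theta)$. We also need the operator of range $\rho$,
$$
\Lambda_\rho v=\int\Big(\int_0^\rho\big(v(x-r\theta)-v(x)+r\theta\cdot\nabla v(x)\big)\nu(dr)+c_\rho\,\theta\cdot\nabla v(x)\Big)M(d\theta).
$$
The difference $L-\Lambda_\rho$ has norm at most $CN(\rho)$ on each Lebesgue space. For a smooth convex $\eta$ we have $\eta'(v)\Lambda_\rho v\le\Lambda_\rho\eta(v)$.

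\begin{lemma}\label{l:fourier}
Let $0\le h\le1$, $|k|_h=|k|\wedge h^{-1}$ and $\|v\|_h^2=\int_0^T\!\int|k|_h^{2s}|\hat v|^2dk\,dt$. Then:
\begin{itemize}
\item[(i)] $C^{-1}\|v\|_h^2\le\int|v[r]-v[0]|^2d\Pi_h\le C\|v\|_h^2$;
\item[(ii)] $|\cL_h[v](\phi)|\le C\|v\|_h\|\phi\|_h$ and $|\cL_h[\bar g](\phi)|\le C(\|\phi\|_{L^2}+\|\phi\|_h)$;
\item[(iii)] if $\zeta$ is smooth on $\overline{Q_T}$, then $|\cL_h[f_0](\bar\zeta)|\le C\|f_0\|_\infty\sup_t\|\zeta\|_{C^2(\overline\Omega)}$, and $\cL_h[f_0](\bar\zeta)\to\cL[f_0](\bar\zeta)$ as $h\to0$.
\end{itemize}
The constants do not depend on $h$. For $h=0$ they, and the constant in \eqref{e:gbar}, do not depend on $\alpha\in[\frac12,1)$.
\end{lemma}

\begin{proof}
Let $\tau=\theta\cdot k$. Treating $h|\tau|\le1$ and $h|\tau|>1$ separately and scaling, we find that $\int_h^\infty(1-\cos r\tau)\nu(dr)$ is comparable to $|\tau|_h^{2s}$, and that the symbol $\mathsf p_h(\tau)$ of $\cL_h$ in the direction $\theta$ is bounded by $C|\tau|_h^{2s}$. For $h=0$ these two quantities are $\sin(\pi\alpha/2)|\tau|^{2s}$ and $(i\tau)^{2s}$. Since the support of $M$ spans $\R^n$, we have $\int|\theta\cdot k|_h^{2s}M(d\theta)\ge c|k|_h^{2s}$. This gives (i) and the first bound in (ii). For the second, apply the multiplier $\mathsf p_h(\tau)/(i\tau)$, which is bounded by $C|\tau|_h^\alpha$, to $\theta\cdot\nabla\bar g=\one_\Omega\,\theta\cdot\nabla g\in L^2$, and use $\alpha<s$.

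On each line $\bar\zeta'$ has compact support and bounded variation. Hence $\int|\bar\zeta[r]-\bar\zeta[0]-r\bar\zeta'[0]|\,dy\le C(|r|\wedge r^2)$, and (iii) follows because $hc_h=O(h^{1-\alpha})$.
\end{proof}

We now give a meaning to \eqref{e:flux} for functions of finite energy. Integration by parts leads to the Marchaud form
\begin{equation}\label{e:march}
D_\theta^\alpha u(x,t)=\int_0^\infty\big(u(x,t)-\bar u(x-(r\wedge\ell)\theta,t)\big)N(r)\,dr,
\end{equation}
which we take as the definition. If $\bar u[0]>0$, define the \emph{free path}
$$
b=\sup\{r\ge0:\ e[\sigma]\ge1\text{ for a.e. }\sigma\in(0,r)\text{ such that }y+\sigma\theta\in\Omega\}\in[0,\infty].
$$
If $\bar u[0]<0$, use the condition $e[\sigma]\le0$ instead, and if $\bar u[0]=0$, put $b=\infty$. The \emph{profile of $e$} is $F(\sigma)=\bar u[0]\one_{\sigma<b}$.

\begin{proposition}\label{p:flux}
Let $e\in L^\infty(Q_T)$ and $u-g\in L^2(0,T;V)$. For a.e. $(y,t,\theta)$ with $b<\infty$ we have $y+b\theta\in\Omega$ and $\bar u[b]=0$. Moreover, $q\in L^1(Q_T)$, and for $\psi\in C_c^\infty(Q_T)$,
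\begin{equation}\label{e:rep}
\int_{Q_T}q\cdot\nabla\psi=\cA[F](\psi)=\cL[\bar u](\psi)+\int_{r\ge b}\bar u[0]\big(\psi[b]-\psi[r]\big)\,d\Pi .
\end{equation}
The right-hand side is continuous on $L^2(0,T;V)$, the last integral converging absolutely, and
\begin{equation}\label{e:I}
I:=\int(r\wedge1)\,|F_0-F(r)|\,d\Pi<\infty .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{l:fourier} and \eqref{e:gbar}, $\int|\bar u[r]-\bar u[0]|^2d\Pi<\infty$. As $s>\frac12$, the function $\bar u$ is continuous on a.e. line, for a.e. $(t,\theta)$. Fix such a line, and suppose that $\bar u[0]>0$ and $b<\infty$. Then $\bar u[\sigma]\ge0$ on $(0,b)$, and points of $\Omega$ with $u\le0$ occur arbitrarily soon after $b$. So $\bar u[b]=0$. Since $\bar u$ is constant before the line enters $\Omega$, the stopping point $p=y+b\theta$ lies in $\Omega$. The case $\bar u[0]<0$ is symmetric.

The points $y$ that stop at $p$ span an interval $I_p$ ending at $p$, whose part in $\Omega$ lies a.e. in one phase. These intervals are disjoint. We use the fractional Hardy inequality, see \cite[Chapter 5]{KP}: for $\frac12<s<1$ and an interval $J$ with a finite endpoint $p$,
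$$
\int_J\frac{|\phi(y)-\phi(p)|^2}{|y-p|^{2s}}\,dy\le C_s\int_J\!\int_J\frac{|\phi(x)-\phi(y)|^2}{|x-y|^{1+2s}}\,dx\,dy .
$$
Summing over the intervals $I_p$, and noting that $N(b)=cb^{-2s}$, we obtain
$$
\int_{r\ge b}|\phi[b]-\phi[0]|^2\,d\Pi\le C\int|\phi[r]-\phi[0]|^2\,d\Pi .
$$
In particular, $\int_{r\ge b}\bar u[0]^2d\Pi<\infty$. The Cauchy--Schwarz inequality and Lemma \ref{l:fourier} now give the continuity of the right-hand side of \eqref{e:rep}. They also give \eqref{e:I}, since only flights that meet $\Omega$ contribute.

Let $x\in\Omega$ be a density point, on the line, of the liquid, solid or mushy set containing it, and suppose that $x$ is not a stopping point. If $x-\ell\theta\in\Omega$, then $\bar u(x-\ell\theta)=0$ by continuity. It follows that $F(x-r\theta,t,\theta;r)=\bar u(x-(r\wedge\ell)\theta,t)$ for a.e. $r$. Hence \eqref{e:march} becomes
$$
-D^\alpha_\theta u(x,t)=\int_0^\infty\big((\bar u(x-r\theta,t)-u(x,t))+(F-F_0)(x-r\theta,t,\theta;r)\big)N(r)\,dr .
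$$
Both terms are integrable over $Q_T\times\mathbb S^{n-1}\times(0,\infty)$: use the square integrability just proved for $r<1$ and boundedness for $r>1$. Multiply by $\theta\cdot\nabla\psi$, integrate and write $N(r)=\int_r^\infty d\nu$. The two terms become the two terms of \eqref{e:A}, and \eqref{e:rep} follows.
\end{proof}

\section{Definition of a solution}

From now on we assume that the supports of $g^+$ and $g^-$ in $\partial\Omega\times[0,T]$ are disjoint. Equivalently, there are smooth functions $\zeta^\pm\ge0$ with
\begin{equation}\label{e:G}
\zeta^++\zeta^-=1,\qquad \zeta^+g^+=\zeta^-g^-=0\quad\text{on }\partial\Omega\times[0,T].
\end{equation}
The problem is invariant under $(e,u,g)\mapsto(1-e,-u,-g)$, which exchanges the phases.

\begin{definition}[Solution]\label{d:sol}
A function $e\in L^\infty(Q_T)\cap C([0,T];L^1(\Omega))$ is a \emph{solution} with data $(e_0,g)$ if $e(0)=e_0$, $u-g\in L^2(0,T;V)$, and \eqref{e:main} holds in the sense of distributions.
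\end{definition}

\begin{remark}
Suppose that the phases are separated by a $C^1$ hypersurface, and that $u$ and $q$ are $C^1$ in each phase and continuous up to it from each side. By the divergence theorem, \eqref{e:main} then says that $u_t+\dv q=0$ in each phase, and that the interface moves into the solid with normal velocity $(q_{\rm liquid}-q_{\rm solid})\cdot\mathbf n$. So classical solutions of finite energy are solutions.
\end{remark}

We need a wider class, in which flights may be absorbed gradually. Let $f\ge0$ be a profile that is nonincreasing in $\sigma$, and let $\kappa=-df$, a measure on $[0,\infty)$. We define measures $B$ and $m$ by
$$
B(\psi)=\int(f_0-f(r))\,\psi[r]\,d\Pi,\qquad m(\psi)=\int\!\!\int_{[0,r]}\psi[\sigma]\,\kappa(d\sigma)\,d\Pi .
$$
The first records where the absorbed heat would have arrived, and the second where it is absorbed. If they are locally finite, integration by parts in \eqref{e:A} gives
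\begin{equation}\label{e:LBm}
\cA[f]=\cL[f_0]-B+m .
\end{equation}

\begin{definition}[Phase, relaxed solution]\label{d:phase}
Let $P\subset Q_T$ and let $f$ be as above, with $f_0=v(y,t)$ independent of $\theta$ for $y\in\Omega$. We call $(P,f)$ a \emph{phase} if
\begin{itemize}
\item[(P1)] $v=0$ a.e. in $Q_T\setminus P$, and $f(r)=0$ for a.e. flight that ends in $Q_T\setminus P$;
\item[(P2)] $\int(f_0-f(r))\,d\Pi<\infty$;
\item[(P3)] $\lambda:=\cL[f_0]-B-v_t\ge0$ in $\mathcal D'(Q_T)$.
\end{itemize}
The \emph{heat loss} of the phase is the measure $\mu=m+\lambda=\cA[f]-v_t$ on $Q_T$.

Let $e\in L^\infty(Q_T)$, $P^+=\{e\ge1\}$ and $P^-=\{e\le0\}$. Let $F=F^+-F^-$, where $F_0^\pm=\bar u^\pm$. We call $(e,F)$ a \emph{relaxed solution} if $(P^\pm,F^\pm)$ are phases and $e_t=\cA[F]$ in $\mathcal D'(Q_T)$.
\end{definition}

For a relaxed solution the heat losses satisfy the Stefan condition
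\begin{equation}\label{e:stefan}
\chi_t=\mu^+-\mu^- .
\end{equation}

\begin{proposition}\label{p:relax}
A solution, together with its profile, is a relaxed solution. The number $\mathcal M=\mu^+(Q_T)+\mu^-(Q_T)$ is bounded in terms of $\Omega$, $T$, $M$, $g$, $\alpha$ and $\|u\|_\infty$, uniformly for $\alpha\in[\frac12,1)$.
\end{proposition}

\begin{proof}
Property (P1) is clear from the definition of $b$.

{\it Step 1.} Let $\mathcal Z^\pm$ be the set of smooth $\zeta\ge0$ on $\overline{Q_T}$ that vanish for $t$ near $0$ and $T$ and satisfy $\zeta g^\pm=0$ on the lateral boundary. We claim that for $\zeta\in\mathcal Z^\pm$,
\begin{equation}\label{e:sub}
\Theta^\pm(\zeta):=\int_{Q_T}u^\pm\zeta_t+\cL[\bar u^\pm](\bar\zeta)-\int\big(F_0^\pm-F^\pm(r)\big)\bar\zeta[r]\,d\Pi\ \ge0 .
\end{equation}
It suffices to treat the upper sign. Let $\eta$ be smooth and convex, with $\eta=0$ on $(-\infty,0]$ and $\eta'\le1$. The function $\phi=\eta'(\bar u)\bar\zeta$ vanishes outside $\Omega$. It lies in $L^2(0,T;V)$, since it equals $(\eta'(g+v)-\eta'(g))\zeta+\eta'(g)\zeta\one_\Omega$ with $v=u-g$. By Proposition \ref{p:flux}, $e_t\in L^2(0,T;V')$ and $\phi$ is an admissible test function.

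As in \cite{AL}, we compute $\langle e_t,\phi\rangle$ as the limit of backward difference quotients and use
\begin{equation}\label{e:chain}
j'(e(t))\,\big(e(t)-e(t-\tau)\big)\ge j(e(t))-j(e(t-\tau))\qquad\text{for convex }j .
\end{equation}
With $j=\eta\circ\beta$ this gives $\langle e_t,\phi\rangle\ge-\int\eta(u)\zeta_t$.

Since $\phi[b]=0$, the last term of \eqref{e:rep} is $-\int_{r\ge b}\bar u[0]\phi[r]\,d\Pi$. By Lemma \ref{l:fourier}, $\cL[\bar u](\phi)$ is the limit of $\cL_h[\bar u](\phi)$, which is the integral of $(\bar u[0]-\bar u[r])\phi[r]$ over jumps of length $r>h$ and $r=-h$. By convexity,
\begin{align*}
(\bar u[0]-\bar u[r])\,\eta'(\bar u[r])&\le\eta(\bar u[0])-\eta(\bar u[r]),\\
-\bar u[r]\,\eta'(\bar u[r])&\le\big(\eta(\bar u[0])-\eta(\bar u[r])\big)-\eta(\bar u[0]).
\end{align*}
We use the second inequality when $r\ge b$ and the first otherwise. Letting $h\to0$, we get
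$$
\langle e_t,\phi\rangle\le\cL[\eta(\bar u)](\bar\zeta)-\int_{r\ge b}\eta(\bar u[0])\,\bar\zeta[r]\,d\Pi .
$$
Now let $\eta$ increase to the positive part. This proves \eqref{e:sub}, and shows that the last integral there is finite. In particular, (P3) holds.

{\it Step 2.} Let $\zeta\in\mathcal Z^\pm$ and $\psi\in C_c^\infty(Q_T)$ with $0\le\psi\le1$. Then $\lambda^\pm(\psi\zeta)=\Theta^\pm(\psi\zeta)\le\Theta^\pm(\zeta)$, because $(1-\psi)\zeta\in\mathcal Z^\pm$. The measures $m^\pm$ are carried by $Q_T$, and $|\bar\zeta[\sigma]-\bar\zeta[r]|\le C(r\wedge1)$ for $0\le\sigma\le r$. Therefore
$$
\int_{Q_T}\zeta\,d\mu^\pm\le\int_{Q_T}u^\pm\zeta_t+\cL[\bar u^\pm](\bar\zeta)+CI .
$$
Thus $\mu^\pm$ are locally finite, and \eqref{e:stefan} holds. Take $\zeta=\vartheta(t)\zeta^\pm$, where $\vartheta$ increases to $\one_{(0,T)}$ and $\|\vartheta'\|_{L^1}\le2$. This gives $\int\zeta^\pm d\mu^\pm\le C(1+I)$. Next, test \eqref{e:stefan} with $\vartheta(t)\zeta^\mp\psi(x)$, where $\psi$ increases to $\one_\Omega$. This gives $\int\zeta^\mp d\mu^\pm\le C(1+I)$. Hence $\mathcal M\le C(1+I)<\infty$, which implies (P2). Finally,
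\begin{equation}\label{e:Idelta}
I\le\delta\mathcal M+C\int_\delta^\infty(1+r)\,\nu(dr),
\end{equation}
and a small $\delta$ yields the bound on $\mathcal M$.
\end{proof}

\section{Comparison principle}

\begin{theorem}\label{t:comp}
Let $e_1$ and $e_2$ be solutions whose boundary data satisfy \eqref{e:G} and $g_1\le g_2$ on $\partial\Omega\times(0,T)$. Then, for $0\le\tau\le T$,
$$
\int_\Omega(e_1-e_2)^+(x,\tau)\,dx\le\int_\Omega(e_1-e_2)^+(x,0)\,dx .
$$
\end{theorem}

The proof rests on an estimate for the heat loss of the minimum of two phases. For $\xi\in\R^{n+1}$, a superscript $\xi$ denotes composition with the shift $(y,t)\mapsto(y,t)+\xi$. We write $\Av_\eps$ for the average in $\xi$ against a standard mollifier $\omega_\eps$.

Let $(P,f)$ be a phase. At distance more than $\rho$ from the wall, (P3) reads
\begin{equation}\label{e:split}
v_t-\Lambda_\rho v=G-B_\rho-\lambda,\qquad
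G(x,t)=\int\!\!\int_\rho^\infty\big(f(x-r\theta,t,\theta;r)-v(x,t)\big)\nu(dr)M(d\theta),
\end{equation}
where $B_\rho$ is the part of $B$ due to flights shorter than $\rho$. Mollify \eqref{e:split}, multiply by $\eta'$ of the mollified $v$, where $\eta$ is concave and $0\le\eta'\le1$, and remove the mollifier. Then let $\eta$ tend to $\min(\cdot,c)$, by symmetric smoothing. With $\mathsf H$ the Heaviside function and $\mathsf H(0)=\frac12$, we obtain
\begin{equation}\label{e:trunc}
(\partial_t-\Lambda_\rho)(v\wedge c)\ge\mathsf H(c-v)\,G-B_\rho-\lambda\qquad\text{for every }c\in\R .
\end{equation}

We shall twice use the following consequence of the continuity of translations in $L^1_{\rm loc}$. For fixed $\theta$ and sets $A,Y\subset\R^{n+1}$,
\begin{equation}\label{e:closed}
\{\sigma:\ \one_Y[\sigma]=0\text{ for a.e. }(y,t)\in A\}\quad\text{is closed.}
\end{equation}

\begin{lemma}\label{l:min}
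Let $(P_1,f_1)$ and $(P_2,f_2)$ be phases, let $0\le\psi\in C_c^\infty(Q_T)$, and let $\eps$ be small. Put $f_\wedge=f_1\wedge f_2^\xi$, $\kappa_\wedge=-df_\wedge$ and
$$
\Delta^\xi=\one_{P_2^\xi}[\sigma]\,\kappa_1+\one_{P_1}[\sigma]\,\kappa_2^\xi-\kappa_\wedge,\qquad
D_\eps=\Av_\eps\int\!\!\int_{[0,r]}\psi[\sigma]\,\Delta^\xi(d\sigma)\,d\Pi .
$$
Then $\psi[\sigma]\Delta^\xi\ge0$ for a.e. $(\xi,y,t,\theta)$, and
\begin{equation}\label{e:min}
D_\eps+\Av_\eps\Big\{\int(v_1\wedge v_2^\xi)\psi_t+\cA[f_\wedge](\psi)\Big\}
\le\Av_\eps\Big\{\int\one_{P_2^\xi}\psi\,d\mu_1+\int\one_{P_1}\psi\,d\mu_2^\xi\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1.} We have $\kappa_\wedge\le\kappa_1+\kappa_2^\xi$, and $\kappa_\wedge$ is carried by $\{f_\wedge(\sigma-)>0\}$. Hence
$$
\kappa_\wedge\le\one_{f_2^\xi(\sigma-)>0}\,\kappa_1+\one_{f_1(\sigma-)>0}\,\kappa_2^\xi .
$$
By (P1), monotonicity and \eqref{e:closed}, the following holds for a.e. $\theta$ and \emph{every} $\sigma\ge0$: for a.e. $(y,t)$, if $f_2(\sigma-)>0$, then $(y+\sigma\theta,t)\notin Q_T\setminus P_2$. So for fixed $(y,t,\theta,\sigma)$ with $\psi[\sigma]>0$, we have $\one_{f_2^\xi(\sigma-)>0}\le\one_{P_2^\xi}[\sigma]$ for a.e. small $\xi$. As $\kappa_1$ does not depend on $\xi$, Fubini's theorem gives this inequality $\kappa_1$-a.e. on $\{\psi[\sigma]>0\}$, for a.e. $(\xi,y,t,\theta)$. The other term is symmetric. Thus $\psi\Delta^\xi\ge0$.

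{\it Step 2.} Write $z=(x,t)$. For a.e. $z'\in Q_T$,
$$
(\partial_t-\Lambda_\rho)\big(v_1\wedge v_2(z')\big)\ge\one_{P_2}(z')\big\{\mathsf H(v_2(z')-v_1)\,G_1-B_{1,\rho}-\lambda_1\big\}.
$$
Indeed, this is \eqref{e:trunc} if $z'\in P_2$, and otherwise both sides vanish. The symmetric inequality holds in the variable $z'$. Test both with $\psi(z)\omega_\eps(z'-z)$, for $\rho$ small, add them and put $z'=z+\xi$. In the first order terms the derivatives of $\omega_\eps$ cancel. The short jumps contribute $O(\rho^{1-\alpha})$ for fixed $\eps$. The terms $B_{i,\rho}$ tend to zero with $\rho$, by (P2).

It remains to look at the terms $G_i$. They carry the weights
$$
w_1=\one_{P_2^\xi}\,\mathsf H(v_2^\xi-v_1),\qquad w_2=\one_{P_1}\,\mathsf H(v_1-v_2^\xi).
$$
By (P1), $w_1v_1+w_2v_2^\xi=v_1\wedge v_2^\xi$. If a flight with $f_\wedge(r)>0$ ends at $z$, then $z\in P_1\cap P_2^\xi$ and $w_1+w_2=1$ at $z$. So $w_1f_1(r)+w_2f_2^\xi(r)\ge f_\wedge(r)$ for a.e. flight ending at $z$. Consequently, up to $o(1)$ as $\rho\to0$,
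\begin{multline*}
\Av_\eps\Big\{\int(v_1\wedge v_2^\xi)\psi_t+\int_{r>\rho}\big(f_\wedge(r)\psi[r]-f_{\wedge,0}\,(\psi[0]+r\psi'[0])\big)d\Pi\Big\}\\
\le\Av_\eps\Big\{\int\one_{P_2^\xi}\psi\,d\lambda_1+\int\one_{P_1}\psi\,d\lambda_2^\xi\Big\}.
\end{multline*}
The integral over $r>\rho$ tends to $(\cL[f_{\wedge,0}]-B_\wedge)(\psi)$. By the definition of $D_\eps$,
$$
D_\eps+\Av_\eps m_\wedge(\psi)=\Av_\eps\Big\{\int\one_{P_2^\xi}\psi\,dm_1+\int\one_{P_1}\psi\,dm_2^\xi\Big\}.
$$
Adding this identity and using \eqref{e:LBm}, we arrive at \eqref{e:min}.
\end{proof}

We call a function $E(a,a')$ on $[0,1]^2$ \emph{admissible} if it is $1$-Lipschitz in each variable, nondecreasing in $a$, nonincreasing in $a'$, and equal to $(a-a')^+$ on the boundary of the square. The choice $E=(a-a')^+$ gives $(u_1-u_2)^++E(\chi_1,\chi_2)=(e_1-e_2)^+$.

\begin{proposition}[Kato inequality]\label{p:kato}
Let $(e_1,F_1)$ and $(e_2,F_2)$ be relaxed solutions, let $E$ be admissible and let $0\le\psi\in C_c^\infty(Q_T)$. Let $D_\eps^+\ge0$ and $D^-_\eps\ge0$ be the quantities of Lemma \ref{l:min} for the two liquid and the two solid phases. Then
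$$
\limsup_{\eps\to0}\,(D_\eps^++D_\eps^-)\le\int\big((u_1-u_2)^++E(\chi_1,\chi_2)\big)\psi_t+\cA\big[(F_1-F_2)^+\big](\psi).
$$
\end{proposition}

\begin{proof}
We omit the superscript $\xi$, which is carried by every object with index $2$. Subtract \eqref{e:min} for the liquid phases from the identity $\int u_1^+\psi_t+\cA[F_1^+](\psi)=\mu_1^+(\psi)$. Do the same for the solid phases, starting from the identity for $\mu_2^-$. We have
$$
(F_1-F_2)^+=(F_1^+-F_1^+\wedge F_2^+)+(F_2^--F_1^-\wedge F_2^-),
$$
and likewise for the temperatures. Hence
\begin{equation}\label{e:k1}
\Av_\eps\Big\{\int(u_1-u_2)^+\psi_t+\cA[(F_1-F_2)^+](\psi)\Big\}\ge D^+_\eps+D^-_\eps+\Av_\eps\int\psi\,d\Xi,
\end{equation}
where
$$
\Xi=\big(1-\one_{P_2^+}\big)\mu_1^+-\one_{P_2^-}\,\mu_1^-+\big(1-\one_{P_1^-}\big)\mu_2^--\one_{P_1^+}\,\mu_2^+ .
$$
On the other hand, \eqref{e:stefan} gives, for each constant $a'\in[0,1]$,
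$$
\partial_tE(\chi_1,a')\le\one_{a'<1}\,\mu_1^+-\one_{a'=0}\,\mu_1^- .
$$
For $a'=1$ and $a'=0$ this is an identity, since $E(\cdot,1)=0$ and $E(a,0)=a$. For other $a'$ it follows by mollification from $\partial_t\chi_1\le\mu_1^+$ and $0\le\partial_aE\le1$. In the same way, $\partial_tE(a,\chi_2)\le\one_{a>0}\,\mu_2^--\one_{a=1}\,\mu_2^+$. Doubling the variables as before, we get
$$
\Av_\eps\int E(\chi_1,\chi_2)\psi_t\ge-\Av_\eps\int\psi\,d\Xi .
$$
When this is added to \eqref{e:k1}, the measure $\Xi$ cancels.

Finally, let $\eps\to0$ and use the continuity of translations. Only the second term of \eqref{e:A} needs comment. Written as an integral against $r\,\psi'[r]\,d\Pi$, it has an integrand dominated by $r|\psi'[r]|\sum_i|F_{i,0}-F_i(r)|$. By (P2), this bound converges in $L^1(\Pi)$ as $\xi\to0$.
\end{proof}

To reach the wall we need cut-off functions adapted to the solutions. Their form is borrowed from \cite{BP}. From now on, $S$ is a smooth nondecreasing function with $S=0$ on $(-\infty,0]$ and $S=1$ on $[1,\infty)$.

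\begin{lemma}\label{l:cut}
Let $0\le w\in V$, $\Omega'\Subset\Omega$ and $\rho,\eps>0$. There is $\psi\in C_c^\infty(\Omega)$ with $\one_{\Omega'}\le\psi\le1$ and $\langle\Lambda_\rho w,\psi\rangle\le\eps$.
\end{lemma}

\begin{proof}
Take nonnegative $\zeta,w_j\in C_c^\infty(\Omega)$ with $\zeta\ge\one_{\Omega'}$ and $w_j\to w$ in $V$. Put $\psi_j=S(\zeta+w_j/\delta)$. A primitive of $S$ is convex, so $\int\psi_j\Lambda_\rho(\zeta+w_j/\delta)\le0$. Thus $\langle\Lambda_\rho w_j,\psi_j\rangle\le\delta\|\Lambda_\rho\zeta\|_{L^1}$, and we fix $\delta$ so that this is at most $\eps/2$. The $\psi_j$ are bounded in $H^s$, and $\Lambda_\rho\colon H^s\to H^{-s}$ is continuous. So $\psi=\psi_j$ will do for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:comp}]
Let $\Phi=(F_1-F_2)^+$. Since $g_1\le g_2$, the function $\Phi_0$ is the zero extension of $(u_1-u_2)^+$. Hence $w=\int_0^\tau\Phi_0\,dt$ belongs to $V$. In this proof $\Pi$ is restricted to $t<\tau$. By Propositions \ref{p:relax} and \ref{p:kato}, for $\psi\in C_c^\infty(\Omega)$ with $0\le\psi\le1$,
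\begin{multline*}
\int_\Omega(e_1-e_2)^+\psi\,dx\,\Big|_{t=0}^{t=\tau}\le\langle\Lambda_\rho w,\psi\rangle
+\int_{r<\rho}\int_0^r(\Phi-\Phi_0)\psi'[\sigma]\,d\sigma\,d\Pi\\
+\int_{r>\rho}\int_0^r\Phi\,\psi'[\sigma]\,d\sigma\,d\Pi .
\end{multline*}
The variation of $\Phi$ on $[0,r]$ is at most $\sum_i|F_{i,0}-F_i(r)|$. So by (P2) the second term on the right tends to zero with $\rho$, uniformly in $\psi$.

Fix $\rho$. By Lemma \ref{l:cut} we may let $\psi\to\one_\Omega$ pointwise, in such a way that the upper limit of the first term is nonpositive. In the third term,
$$
\int_0^r\Phi\,\psi'[\sigma]\,d\sigma=\Phi(r)\psi[r]-\Phi_0\,\psi[0]-\int_{[0,r]}\psi[\sigma]\,d\Phi .
$$
This is bounded, and it vanishes unless the flight meets $\Omega$. Its limit is $\Phi(\sigma_{\rm in})-\Phi(\sigma_{\rm out}-)$, where $\sigma_{\rm in}$ and $\sigma_{\rm out}$ are the parameters at which the flight enters and leaves $\Omega$; a term is absent if the crossing does not occur. Flights stop only inside $\Omega$, so $\Phi(\sigma_{\rm in})=(g_1-g_2)^+=0$. By dominated convergence the third term has a nonpositive limit. Letting $\rho\to0$ completes the proof.
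\end{proof}

\begin{corollary}[Uniqueness]
There is at most one solution with given data. Solutions with ordered data are ordered. For a fixed $g$, the map $e_0\mapsto e(t)$ is a contraction in $L^1(\Omega)$.
\end{corollary}

\section{Existence of solutions}

\begin{theorem}\label{t:exist}
Let $e_0\in L^\infty(\Omega)$ and let $g$ be Lipschitz and satisfy \eqref{e:G}. Then there is a solution with data $(e_0,g)$. It satisfies $|u|\le K:=\|\beta(e_0)\|_\infty\vee\|g\|_\infty$.
\end{theorem}

In Subsection \ref{s:approx} we solve a problem with no short flights and with finite opacity, and show that its solutions are compact. In Subsection \ref{s:limit} we prove that the limit is a relaxed solution, and then that its flux is \eqref{e:flux}.

\subsection{An approximate problem}\label{s:approx}
For $0<h\le1$ and a bounded function $e$, put
$$
a^+=\frac{1-\chi}h\one_\Omega,\qquad a^-=\frac\chi h\one_\Omega,\qquad
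F^\pm(\sigma)=\bar u^\pm[0]\exp\Big(-\int_0^\sigma a^\pm[\sigma']\,d\sigma'\Big)\quad(\sigma\ge0).
$$
With $F=F^+-F^-$, the equation $e_t=\cA_h[F]$ has the pointwise form
\begin{equation}\label{e:ode}
e_t=\int J_\theta[F]\,M(d\theta)+m^+-m^-\qquad\text{in }Q_T .
\end{equation}
Here, suppressing $t$ and $\theta$ in the profiles,
\begin{align*}
J_\theta[f](x)&=\int_h^\infty\big(f(x-r\theta;r)-f_0(x)\big)\nu(dr)+\frac{c_h}h\big(f_0(x+h\theta)-f_0(x)\big),\\
m^\pm(x)&=a^\pm(x)\int\!\!\int_0^\infty F^\pm(x-\sigma\theta;\sigma)\,N(\sigma\vee h)\,d\sigma\,M(d\theta).
\end{align*}
The right-hand side of \eqref{e:ode} is locally Lipschitz in $e$ for the supremum norm. So there is a local solution $e_h$ with $e_h(0)=e_0$. It satisfies
\begin{equation}\label{e:subh}
\partial_tu^\pm\le\int J_\theta[F^\pm]\,M(d\theta).
\end{equation}
Indeed, where $u^+>0$ we have $m^+=0$ and $J_\theta[F]\le J_\theta[F^+]$, and where $u^+=0$ the right-hand side is nonnegative. Gronwall's inequality for $\sup_\Omega(u^\pm-K)^+$ now gives $|u|\le K$. Hence $e_h$ exists on $[0,T]$.

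\begin{lemma}\label{l:apriori}
With constants independent of $h$,
\begin{equation}\label{e:apriori}
\int|F_0-F(r)|\,d\Pi_h\le C,\qquad\|u-g\|_h\le C .
\end{equation}
The same bounds hold with $h=0$ for solutions with $|u|\le K$, and then $C$ does not depend on $\alpha\in[\frac12,1)$.
\end{lemma}

\begin{proof}
Let $\zeta\in\mathcal Z^\pm$. At points outside $\Omega$ where $\bar\zeta>0$ we have $\bar u^\pm=0$, and so $J_\theta[F^\pm]\ge0$. Multiplying \eqref{e:subh} by $\bar\zeta$ therefore gives \eqref{e:sub} with $\cL_h$ and $\Pi_h$. Step 2 of the proof of Proposition \ref{p:relax} now applies unchanged and gives the first bound.

For the second, let $h\ge0$ and test the equation with $v=u-g$. When $h=0$, we insert a cut-off in time and use \eqref{e:chain} with $j=\beta^2/2$. The time derivative contributes at least $-C$. Put $\mathcal E=\int|v[r]-v[0]|^2d\Pi_h$. Then $\cL_h[v](v)\le-\mathcal E/2$, and $\cL_h[\bar g](v)\le C(1+\mathcal E^{1/2})$ by Lemma \ref{l:fourier}. The remaining term is
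$$
\int\!\!\int_{[0,r]}\big(v[\sigma]-v[r]\big)\,(\kappa^+-\kappa^-)(d\sigma)\,d\Pi_h .
$$
Write $v=\bar u-\bar g$. The part with $\bar g$ is bounded, by the first estimate. The measure $\kappa^\pm$ is carried by points where $\pm u\le0$. So the inner integral of the part with $\bar u$ is at most
\begin{align*}
\bar u^+[0]\,\bar u^-[r]+\bar u^-[0]\,\bar u^+[r]&\le\tfrac14|\bar u[r]-\bar u[0]|^2\\
&\le\tfrac38|v[r]-v[0]|^2+\tfrac34|\bar g[r]-\bar g[0]|^2 .
\end{align*}
In view of \eqref{e:gbar}, we get $\mathcal E/8\le C(1+\mathcal E^{1/2})$. Lemma \ref{l:fourier} (i) finishes the proof.
\end{proof}

Put $\Sigma(\sigma)=|F_0-F(\sigma)|$. It is nondecreasing, so $\Sigma(\sigma)N(\sigma\vee h)\le\int_h^\infty\Sigma\,d\nu$. Hence
\begin{equation}\label{e:short}
\int\!\!\int_0^{r\wedge\delta}\Sigma(\sigma)\,d\sigma\,d\Pi_h\le C\delta .
\end{equation}

\begin{lemma}\label{l:compact}
Along a sequence $h\to0$, the functions $e_h$ converge in $C([0,T];L^1(\Omega))$.
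\end{lemma}

\begin{proof}
{\it Step 1.} Let $\xi\in\R^n$ be small, and let the indices $1$ and $2$ refer to $e_h$ and its translate $e_h^\xi$, in either order. Let $0\le\psi\in C_c^\infty(\Omega\cap(\Omega-\xi))$ and $\Phi=(F_1-F_2)^+$. We claim that
\begin{equation}\label{e:katoh}
\int(e_1-e_2)^+\psi\,dx\,\Big|_{t=0}^{t=\tau}\le\cA_h[\Phi](\psi\one_{t<\tau}).
\end{equation}
Multiply the difference of the equations by $\phi\psi$, where $\phi=\one_{e_1>e_2}$. We have $\phi\,(u_1-u_2)=(u_1-u_2)^+$ and $\phi\,(F_1-F_2)\le\Phi$. As $a^+$ is a nonincreasing function of $e$,
$$
\phi\,(a_1^+F_1^+-a_2^+F_2^+)\le\one_{F_1^+>F_2^+}\,(a_1^+F_1^+-a_2^+F_2^+)=-\frac{d}{d\sigma}(F_1^+-F_2^+)^+
$$
along each flight. In the same way, $\phi\,(a_2^-F_2^--a_1^-F_1^-)\le-\frac d{d\sigma}(F_2^--F_1^-)^+$. So a flight contributes at most $\Phi(r)\psi[r]-\Phi_0\psi[0]-\int_0^r\psi\,d\Phi=\int_0^r\Phi\psi'\,d\sigma$. A backward jump contributes at most $\Phi_0(\psi[-h]-\psi[0])$. This proves \eqref{e:katoh}.

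{\it Step 2.} Let $\varrho$ be the signed distance to $\partial\Omega$, positive in $\Omega$. It is concave. Fix $\eps>0$, take a mollification $\tilde\varrho$ with $|\tilde\varrho-\varrho|\le\eps$, and put $\psi=S(\tilde\varrho/\eps-4)$. Let $|\xi|\le\eps$ and $h<\delta<\eps$. For $x$ in the support of $\nabla\psi$, let $l_i$ be the distance from $x$, in the direction $-\theta$, to the wall of the $i$-th domain. Concavity gives $\theta\cdot\nabla\tilde\varrho(x)\le7\eps/l_i$, and so $\theta\cdot\nabla\psi(x)\le C/l_i$ with $C$ independent of $\eps$.

We estimate the right-hand side of \eqref{e:katoh}. By \eqref{e:short}, the part of \eqref{e:A} with $\sigma<\delta$ is at most $C_\eps\delta$. For $\sigma>\delta$ we use
$$
(\Phi-\Phi_0)\psi'\le(\Sigma_1+\Sigma_2)(\psi')^++\Phi_0|\psi'| .
$$
By \eqref{e:apriori}, $\|v-v^\xi\|_{L^2}\le C(|\xi|+h)^s$ for $v=u_h-g$. So $\Phi_0\to0$ locally in measure as $(h,\xi)\to0$. Thus all the terms with the factor $\Phi_0$, including $\cL_h[\Phi_0]$, tend to zero uniformly in $\tau$.

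Next, $\Sigma_i(x-\sigma\theta;\sigma)$ is constant for $\sigma>l_i$, and $\int_{l}^\infty N=lN(l)/\alpha$. Therefore
$$
\int_\delta^\infty\Sigma_i(x-\sigma\theta;\sigma)N(\sigma)\,d\sigma\le\frac{l_i}\alpha\int_\delta^\infty\Sigma_i(x-\sigma\theta;\sigma)\,\nu(d\sigma).
$$
It follows that the terms with $(\psi')^+$ are at most $CB_h(Y_\eps)$. Here $B_h=B_h^++B_h^-$ is defined with $\Pi_h$, and $Y_\eps=\{2\eps\le\varrho\le7\eps\}\times[0,T]$. By \eqref{e:apriori} we may pass to a sequence along which $B_h$ converges weakly to a finite measure $\mathcal B$ on $\overline{Q_T}$. We have $\mathcal B(Y_\eps)\to0$ as $\eps\to0$, because the sets $\{0<\varrho\le7\eps\}$ decrease to the empty set. Extend $e_h$ by zero, and let $(h,\xi)\to0$, then $\delta\to0$, then $\eps\to0$. We conclude that
$$
\lim_{(h,\xi)\to0}\ \sup_{0\le t\le T}\|e_h(t)-e_h^\xi(t)\|_{L^1(\R^n)}=0 .
$$

{\it Step 3.} By \eqref{e:short}, for $\psi\in C_c^\infty(\Omega)$ and $\delta>0$,
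$$
\Big|\int(e_h(t_2)-e_h(t_1))\psi\Big|\le C_{\psi,\delta}|t_2-t_1|+C_\psi\delta .
$$
So a subsequence converges weakly, uniformly in $t$. Its spatial mollifications then converge in $C([0,T];L^1)$, and the lemma follows from Step 2.
\end{proof}

\subsection{Identification of the limit}\label{s:limit}

\begin{proof}[Proof of Theorem \ref{t:exist}]
Let $e$ be the limit from Lemma \ref{l:compact}. Then $e(0)=e_0$ and $|u|\le K$. By \eqref{e:apriori} and Fatou's lemma, $u-g\in L^2(0,T;V)$. Along a subsequence, $F_h^\pm$ converge weakly-$*$ in $L^\infty$ to nonincreasing profiles $F^\pm$, where we set $F_0^\pm=\bar u^\pm$. Let $F=F^+-F^-$.

{\it Step 1: $(e,F)$ is a relaxed solution.} Along each line,
$$
\int_0^\infty F_h^+(\sigma)\,\big((1-\chi_h)\one_\Omega\big)[\sigma]\,d\sigma\le hK .
$$
Since $\chi_h\to\chi$ strongly, $F^+(\sigma)\,((1-\chi)\one_\Omega)[\sigma]=0$ a.e. This is (P1) for $F^+$, and the case of $F^-$ is symmetric. The flights longer than $\delta$ that meet $\Omega$ have finite measure. So \eqref{e:apriori} passes to the limit and gives (P2). For the same reason $B^\pm(\psi)\le\liminf B_h^\pm(\psi)$ when $\psi\ge0$, and \eqref{e:subh} gives (P3). Finally, $\cA_h[F_h](\psi)\to\cA[F](\psi)$, by weak convergence for $\sigma>\delta$ and by \eqref{e:short} for $\sigma<\delta$.

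{\it Step 2: nothing is absorbed inside a chord.} Apply Proposition \ref{p:kato} with both solutions equal to $(e,F)$ and with $E=(a-a')^+$. The right-hand side is zero, so $D_\eps^+\to0$ for every $\psi$. Fix $0<\sigma_1<\sigma_2$. Let $A$ be the set of $(y,t,\theta)$ such that $\psi[\sigma]\ge1$ and $e[\sigma]\ge1$ for a.e. $\sigma\in[\sigma_1,\sigma_2]$. By \eqref{e:closed}, for each $\theta$ and every $\sigma\in[\sigma_1,\sigma_2]$ we have $\one_{P^+}[\sigma]=1$ for a.e. $(y,t)$ in the section of $A$. We use Fubini's theorem as in Step 1 of Lemma \ref{l:min}. For a.e. $\xi$, and a.e. on $A\cap A^\xi$, both indicators in $\Delta^\xi$ may then be dropped on $(\sigma_1,\sigma_2]$. With $f=F^+$, this says that $\Delta^\xi=-d(f\vee f^\xi)$ there. Since $\psi\Delta^\xi\ge0$ everywhere,
$$
D_\eps^+\ge N(\sigma_2)\Av_\eps\int_{A\cap A^\xi}\big((f\vee f^\xi)(\sigma_1)-(f\vee f^\xi)(\sigma_2)\big)\,dy\,dt\,M(d\theta).
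$$
The right-hand side tends to $N(\sigma_2)\int_A(f(\sigma_1)-f(\sigma_2))$. So $f(\sigma_1)=f(\sigma_2)$ a.e. on $A$. Take rational $\sigma_1,\sigma_2$ and countably many $\psi$. For a.e. $(y,t,\theta)$ with $\bar u[0]>0$, we find that $F^+$ is constant on the interval $\{\sigma\in(0,b):y+\sigma\theta\in\Omega\}$.

{\it Step 3: this constant is $\bar u[0]$.} For $y\in\Omega$ this follows from (P2), since $\nu$ has infinite mass. Now let $y=p-a\theta$, where $a>0$ and $p$ is the point at which the line enters $\Omega$. For $\sigma>0$, the value $F_h^+(p-a\theta;a+\sigma)$ does not depend on $a$. Hence the same is true of its limit, which we call $f_p(\sigma)$. By (P2), for a.e. line,
$$
\big(g^+(p,t)-f_p(0+)\big)\int_0^\infty N(a)\,da<\infty .
$$
The integral diverges, so $f_p(0+)=g^+(p,t)$.

By (P1) and monotonicity, $F^+(\sigma)=0$ for $\sigma>b$. The same arguments apply to $F^-$. Thus $F(\sigma)=\bar u[0]\one_{\sigma<b}$ for a.e. $(y,t,\theta,\sigma)$ with $y+\sigma\theta\in\Omega$. These values and $F_0$ determine $\cA[F]$ in $Q_T$. By Proposition \ref{p:flux}, $e$ is a solution.
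\end{proof}

\section{Stability}

Continuous dependence on $e_0$ is contained in Theorem \ref{t:comp}. Here we let the order vary. Put $\mathsf A=\int\theta\otimes\theta\,M(d\theta)$, a positive definite matrix.

\begin{theorem}\label{t:stab}
Fix $\Omega$, $M$, $g$ and $e_0$, and let $e_\alpha$ be the solution of order $\alpha$. As $\alpha\to1$, we have $e_\alpha(t)\rightharpoonup e(t)$ in $L^2(\Omega)$ for every $t$, and $u_\alpha\to\beta(e)$ in $L^2(Q_T)$. The limit is the unique bounded weak solution of the classical Stefan problem
$$
e_t=\dv(\mathsf A\nabla\beta(e)),\qquad\beta(e)-g\in L^2(0,T;H^1_0(\Omega)),\qquad e(0)=e_0 .
$$
\end{theorem}

\begin{proof}
As $\alpha\to1$, for each $\delta>0$,
$$
\frac12\int_0^\delta r^2\nu(dr)\to1,\qquad\int_\delta^\infty(1+r)\,\nu(dr)\to0 .
$$
By Proposition \ref{p:relax} and \eqref{e:Idelta}, the quantity $I$ in \eqref{e:I} tends to zero. It bounds the last term of \eqref{e:rep}, up to a constant depending on $\psi$. Taylor's formula in \eqref{e:L} therefore gives, for $\psi\in C_c^\infty(\Omega)$ and uniformly in $\tau$,
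$$
\int_\Omega(e_\alpha(\tau)-e_0)\psi=\int_0^\tau\!\!\int_\Omega u_\alpha\dv(\mathsf A\nabla\psi)+o(1).
$$
So along a subsequence $e_\alpha(t)\rightharpoonup e(t)$ for every $t$. Extended by zero, $e_\alpha\to e$ in $L^2(0,T;H^{-1/2}(\R^n))$, by Rellich's theorem and dominated convergence. By Lemma \ref{l:apriori}, $u_\alpha-g$ is bounded in $L^2(0,T;H^{1/2}(\R^n))$. Hence
$$
\int_{Q_T}|u_\alpha-\beta(e)|^2\le\int_{Q_T}(e_\alpha-e)(u_\alpha-\beta(e))\to0 .
$$
The same lemma and Fatou's lemma give $\beta(e)-g\in L^2(0,T;H_0^1(\Omega))$. Thus $e$ solves the classical problem. For two solutions of that problem, the square of the $H^{-1}$ norm of $e_1-e_2$ induced by $\mathsf A$ has the derivative $-2\int(e_1-e_2)(\beta(e_1)-\beta(e_2))\le0$. So the limit is unique, and the whole family converges.
\end{proof}

\section{Regularity of solutions}

In this section $e$ is the solution given by Theorem \ref{t:exist}. We first show that the nonlocal flux does not smear the interface. For the local problem, results of this kind are found in \cite{GZ}.

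\begin{theorem}\label{t:sharp}
For every $t$, we have $e(x,t)=e_0(x)$ for a.e. $x$ such that $0<e(x,t)<1$. In particular, if the liquid fraction is initially the characteristic function of a set, it remains so.
\end{theorem}

\begin{proof}
For $0\le k_1<k_2\le1$, the function
$$
E(a,a')=\max\big\{(a-a')^+,\ (a-k_1)\wedge(k_2-a')\big\}
$$
is admissible. Apply Proposition \ref{p:kato} with both solutions equal to $e$. It shows that $((\chi-k_1)\wedge(k_2-\chi))^+$ is nonincreasing in time. So $\chi(x,t)\in(k_1,k_2)$ implies $\chi(x,0)\in(k_1,k_2)$, for a.e. $x$. It remains to let $k_1$ and $k_2$ run through the rationals.
\end{proof}

The next result is the counterpart of the theorem of Caffarelli and Evans \cite{CE}.

\begin{theorem}\label{t:cont}
The temperature is continuous in $Q_T$. The finite measures $\mu^\pm$ in the Stefan condition \eqref{e:stefan} are carried by the relatively closed set $\{u=0\}$.
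\end{theorem}

The equation is invariant under translations and under $(x,t)\mapsto(Rx,R^{2s}t)$. We may therefore work in the cylinders $Z_R=\{|x|<R\}\times(-R,0)$, $\frac12\le R\le1$, with $\overline{Z_1}$ inside the domain. In the two lemmas below, constants depend only on $n$, $\alpha$, $M$ and $K$. The first says that the heat loss is controlled by a volume.

\begin{lemma}\label{l:cacc}
If $R+4\rho\le1$, then $\mu^+(Z_R)\le C\rho^{-2}\,|Z_{R+4\rho}\cap\{e<1\}|$.
\end{lemma}

\begin{proof}
Denote the volume on the right by $Y$. We use cut-off functions with $|\nabla\zeta|\le C/\rho$, $|D^2\zeta|\le C/\rho^2$ and $\zeta_t\le C/\rho$. They may fall to zero arbitrarily steeply just before $t=0$.

In \eqref{e:split} for the solid phase we have $G\le C\rho^{-2}\one_{e\le0}$, by (P1). Testing with a cut-off between $Z_{R+2\rho}$ and $Z_{R+3\rho}$, we get
$$
(B_\rho^-+\lambda^-)(Z_{R+2\rho})\le C\rho^{-2}Y .
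$$
A flight shorter than $\rho$ that stops in $Z_{R+\rho}$ would have ended in $Z_{R+2\rho}$. So these flights contribute at most $B_\rho^-(Z_{R+2\rho})$ to $m^-(Z_{R+\rho})$. On a given line, the longer flights that stop at a point $p$ contribute at most
$$
K\int_0^{|I_p|}N(\sigma\vee\rho)\,d\sigma\le C\rho^{-2}\,(|I_p|\wedge\rho),
$$
where $I_p$ is the interval from the proof of Proposition \ref{p:flux}. The final pieces of length $|I_p|\wedge\rho$ of these intervals are disjoint, solid, and contained in $Z_{R+2\rho}$. Summing and integrating, we obtain $\mu^-(Z_{R+\rho})\le C\rho^{-2}Y$. Finally, test the identity $\mu^+=\mu^--(1-\chi)_t$ with a cut-off between $Z_R$ and $Z_{R+\rho}$.
\end{proof}

Let $p_t(x)=t^{-n/2s}p_1(t^{-1/2s}x)$ be the kernel of $\exp(tL)$, a probability density. Since $|\hat p_1(k)|\le\exp(-c|k|^{2s})$ and $2s>1$, the function $p_1$ is real analytic, hence positive a.e. It is the convolution of a probability measure with the kernel of $\exp(\Lambda_1)$, which is a Schwartz function. So $p_1$ and $\nabla p_1$ lie in every Lebesgue space. By scaling, $p$ and $\nabla p$ lie in $L^\gamma(\R^n\times(0,1))$ for some $\gamma>1$; it suffices that $\gamma+n(\gamma-1)<2s$. We also note that, for a spatial cut-off $\zeta$ at scale $\rho$,
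\begin{equation}\label{e:comm}
\|\Lambda_\rho^*(\zeta\Psi)-\zeta L^*\Psi\|\le C\rho^{-2}\big(\|\Psi\|+\|\nabla\Psi\|\big)
\end{equation}
in the norms of $L^1(\R^n)$ and of $L^\infty(\R^n)$. This follows from the product rule for $\Lambda_\rho^*$ and the bound on $L-\Lambda_\rho$.

\begin{lemma}\label{l:dg}
For $0<c'<c\le K$ there is $\delta=\delta(c,c')>0$ such that $|Z_1\cap\{u\le c\}|\le\delta$ implies $u\ge c'$ a.e. in $Z_{1/2}$.
\end{lemma}

\begin{proof}
Let $Y(R,c)=|Z_R\cap\{u\le c\}|$ and $R+6\rho\le1$. By \eqref{e:trunc}, the function $w=(c-u^+)^+$ satisfies
$$
w_t-\Lambda_\rho w\le C\rho^{-2}\one_{u\le c}+B^+_\rho+\lambda^+ .
$$
We have $B_\rho^+(Z_{R+\rho})\le m^+(Z_{R+2\rho})$. So by Lemma \ref{l:cacc} the right-hand side has mass at most $C\rho^{-2}Y(R+6\rho,c)$ in $Z_{R+\rho}$.

Given $0\le\varphi\in C_c^\infty(Z_R)$, put
$$
\Psi(x,t)=\int_t^0\!\!\int p_{\tau-t}(y-x)\varphi(y,\tau)\,dy\,d\tau .
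$$
Then $\Psi\ge0$, $-\Psi_t-L^*\Psi=\varphi$, and $\Psi=0$ near $t=0$. Moreover, $\Psi+|\nabla\Psi|\le C\|\varphi\|_{L^{\gamma'}}$ for $t>-1$, where $\gamma'$ is the conjugate exponent. Test the inequality for $w$ with $\zeta\Psi$, where $\zeta$ is a cut-off between $Z_R$ and $Z_{R+\rho}$ that has $|\zeta_t|\le C/\rho$ and does not vanish at $t=0$. By \eqref{e:comm},
$$
\int w\varphi\le C\rho^{-2}\,Y(R+6\rho,c)\,\|\varphi\|_{L^{\gamma'}} .
$$
By duality, $(c-c')\,Y(R,c')^{1/\gamma}\le C\rho^{-2}\,Y(R+6\rho,c)$, and this holds for any pair of levels in $(0,K]$. The numbers $Y_j=Y(\frac12+2^{-j-1},\,c'+2^{-j}(c-c'))$ thus satisfy
$$
Y_{j+1}\le\big(C8^jY_j/(c-c')\big)^\gamma .
$$
As in De Giorgi's iteration, $Y_j\to0$ if $Y_0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cont}]
We show that $u$ has an essential limit at every $z_0=(x_0,t_0)\in Q_T$. If both $u^+$ and $u^-$ tend to zero at $z_0$, there is nothing to prove. By symmetry we may suppose that $a=\operatorname{ess\,lim\,sup}_{z\to z_0}u^+>0$.

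Fix a small $\rho$ and a cut-off $\zeta(x)$ that equals $1$ near $x_0$. By \eqref{e:split}, $u^+_t\le\Lambda_\rho u^++C$ on its support. Test this inequality on $(t_1-\tau,t_1)$ with $\zeta\Psi$, where $\Psi=\int p_{t_1-t}(y-x)\varphi(y)\,dy$ and $\varphi$ is a smooth probability density supported near $x_0$. We have $\|\nabla\Psi\|_{L^1}\le C(t_1-t)^{-1/2s}$. Using \eqref{e:comm}, we obtain for a.e. $(x_1,t_1)$ near $z_0$,
$$
u^+(x_1,t_1)\le\int p_\tau(x_1-x)\,(\zeta u^+)(x,t_1-\tau)\,dx+C\tau^{1-1/2s}.
$$
The right-hand side is continuous in $(x_1,t_1)$, because $u\in C([0,T];L^1)$. Put $U_\tau(y)=(\zeta u^+)(x_0-\tau^{1/2s}y,\,t_0-\tau)$. Then
$$
a\le\int p_1U_\tau\,dy+o(1)\qquad\text{as }\tau\to0 .
$$
The functions $U_\tau$ are bounded, and $U_\tau\le a+o(1)$ on bounded sets. Hence $\int p_1(a-U_\tau)^+\to0$. Since $p_1>0$ a.e., $U_\tau\to a$ locally in measure.

Let $0<c'<c<a$. We have shown that the proportion of the cylinder $\{|x-x_0|<R\}\times(t_0-R^{2s},t_0)$ on which $u\le c$ tends to zero with $R$. Move this cylinder forward in time by $\delta'R^{2s}$, with a small fixed $\delta'>0$. For small $R$, the rescaled solution satisfies the hypothesis of Lemma \ref{l:dg} in the shifted cylinder. So $u\ge c'$ a.e. in a full neighbourhood of $z_0$. As $c'<a$ was arbitrary, the essential limit of $u$ at $z_0$ is $a$. Thus $u$ has a continuous representative.

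In the open set $\{u>0\}$ we have $\chi=1$ and $u^-=0$, and $F^-(r)=0$ for a.e. flight ending there. So $\mu^-=\cA[F^-]-u^-_t=0$ in this set, and then $\mu^+=0$ by \eqref{e:stefan}. The set $\{u<0\}$ is symmetric.
\end{proof}

\end{document}
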